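\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumerate,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\x}{\mathbf{x}}
\newcommand{\A}{\mathbf{a}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sparse Phase Retrieval Beyond the Square-Root Barrier:\\ Linear Sparsity and Stable Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a sparse signal of length $n$ from its oversampled Fourier magnitude, or equivalently from its autocorrelation. For a random support and continuously distributed values, Jaganathan, Oymak and Hassibi gave an efficient algorithm at sparsity $O(n^{1/2-\eps})$. We show that the square root is not a computational barrier. For every $p<1$ and $\delta>0$, a lattice algorithm recovers a random signal of expected sparsity $pn$, whose values have a bounded density, in polynomial time with probability at least $1-\delta$. The degree of the polynomial depends on $p$ and $\delta$. At sparsity $o(n)$ it is an absolute constant, and the success probability tends to one.

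The lattice algorithm needs very accurate data, so we give two further algorithms. One recovers \emph{every} signal on a typical support of size $s=o(n/\log^3 n)$ in $O(s^2+n\log s)$ arithmetic operations. The other tolerates adversarial noise up to sparsity $n/\mathrm{polylog}(n)$, when the values have random signs and comparable magnitudes.
\end{abstract}

\section{Introduction}

A detector in the far field of an object records the modulus of its Fourier transform and nothing of the phase. Reconstructing the object from such data is the phase retrieval problem, which is basic to crystallography, optics and astronomy \cite{millane,fienup}.

Let $\x=(x_0,\dots,x_{n-1})$ be a real or complex signal. The modulus of its $2n$-point DFT carries the same information as its autocorrelation $\A$, given by
\begin{equation}\label{auto}
a_i=\sum_{j=0}^{n-1-i}x_jx_{i+j}^\star,\qquad 0\le i\le n-1 .
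\end{equation}
Signals related by a shift, a conjugate-flip or a unimodular factor have the same autocorrelation. We call them \emph{equivalent}, and recovery always means recovery of an equivalent signal. Even so, \eqref{auto} typically has exponentially many solutions \cite{beinert}, and a prior is needed to choose among them.

The prior considered here is sparsity. Jaganathan, Oymak and Hassibi \cite{joh} proved that almost every signal whose support is not an arithmetic progression is the unique sparsest solution of \eqref{auto}. This holds with as many as $n-1$ non-zero entries. Their efficient algorithm, TSPR, is guaranteed only for random supports of size $O(n^{1/2-\eps})$, and of size $O(n^{1/4-\eps})$ in the presence of noise. This paper concerns the gap between $\sqrt n$ and $n$.

\subsection{Contributions}

Let each index belong to the support independently with probability $p=s/n$, where $s\to\infty$.
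\begin{enumerate}[(i)]
\item Our main result, Theorem \ref{main}, gives polynomial-time recovery at every fixed density $p<1$. It follows from a guarantee for arbitrary deterministic supports (Theorem \ref{latthm}).
\item For $s=o(n/\log^3n)$, a peeling algorithm succeeds with no assumption on the values (Theorem \ref{peelthm}). This covers every case of \cite[Theorem III.1]{joh}.
\item For $\mathrm{polylog}(n)\le s\le n/\mathrm{polylog}(n)$, and symmetric values bounded away from zero and infinity, noise of norm $\eta\le1/\mathrm{polylog}(n)$ causes an error of at most $\mathrm{polylog}(n)\,\eta/\sqrt s$ (Theorem \ref{noisethm}).
\end{enumerate}

{\em Remark:} The guarantees for random supports are asymptotic. The algorithm in (i) reads polynomially many bits of each $a_i$, so it tolerates only exponentially small noise. At linear sparsity, its exponent depends on the density and on the permitted failure probability.

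\subsection{Related Work}

Alternating projections \cite{fienup}, semidefinite relaxations \cite{cesv} and greedy search \cite{gespar} are used in practice for this problem. A square-root bottleneck for convex methods is discussed in \cite{joh2}. Novikov and White \cite{nw} gave a faster support recovery method in higher dimensions, again with the exponents $1/2$ and $1/4$. For the periodic problem, local stability is known at nearly linear sparsity for symmetric signals \cite{gr}, and at sparsity $n^{1-\eps}$ for generic signals \cite{zz}. Those results do not supply a recovery algorithm. To our knowledge, \cite{joh} has remained the best algorithmic guarantee for random signals with continuous values.

For integer signals one can factor the autocorrelation polynomial over $\mathbb Z$, as Lemke and Werman did for the turnpike problem \cite{lw}. Continuous values rule this out. We borrow a different idea from computer algebra, where van Hoeij \cite{vh} and Ch\`eze \cite{cheze} recombine factors by finding vanishing sums with the LLL algorithm \cite{lll}. The lattice we use is that of Lagarias and Odlyzko \cite{lo}. Lattice reduction has also been applied to phase retrieval with \emph{random} measurement vectors \cite{ahss,gkz,szb}. Here the measurements are fixed, and the numbers given to the lattice are strongly dependent algebraic functions of the signal. Our work lies in classifying their exact relations and excluding approximate ones. The latter step is an effective form of the non-degeneracy arguments of metric Diophantine approximation \cite{km}.

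The other two algorithms work inward from the largest lags, as does the backtracking method of \cite{ssl}. Their initialization is a variant of the Intersection Step of \cite{joh}, and the voting rule is modeled on sketching algorithms \cite{ccf}.

\section{Identifiability}\label{sec:ident}

In this section we show that the signal can be read off from an integer relation among the roots of a known polynomial.

Shift $\x$ so that its first non-zero entry is $x_0$, and let $x_d$ be the last. Put
\[
f(z)=\sum_{i=0}^d x_iz^i,\qquad g(z)=\sum_{i=0}^d x_{d-i}^\star z^i,\qquad A(z)=f(z)g(z)=\sum_{t=0}^{2d}c_tz^t .
\]
The polynomial $A$ is known, since $c_{d-i}=a_i$ and $c_{d+i}=a_i^\star$. Let $F$ and $G=d-F$ be the supports of $f$ and $g$. The map $\rho\mapsto1/\rho^\star$ exchanges the roots of $f$ and $g$.

The number $q=\gcd F$ is also the gcd of the lags between support points. In this section and in the lattice algorithm, we downsample by $q$, so that $\gcd F=1$. The support is then \emph{aperiodic}, in the sense of \cite{joh}, exactly when $F\ne\{0,\dots,d\}$.

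{\em Definition:} The \emph{depth} $\tau$ of an aperiodic support is the least positive integer outside $F\cap G$.

Thus $\tau\le d/2$ is the distance from an end of the signal to the nearest zero entry. For example, $\{0,2,3,\dots,d\}$ has depth $1$, and $\{0,1,3,4\}$ has depth $2$.

Suppose that the roots of $A$ are distinct, and fix $j\ge1$. For complex signals, every set $T$ of $j$ roots is called \emph{admissible}. For real signals, we also require that $T$ contain no pair $\{\rho,1/\rho\}$. Write $\rho^T$ for the product of the roots in $T$. A \emph{relation of order $j$} is an integer vector $b$, indexed by the admissible sets, with
\[
\sum_Tb_T\,\rho^T=0 .
\]
Let $\one_f$ be the indicator vector of the sets consisting only of roots of $f$, and define $\one_g$ likewise. By Vieta's formulas, $\one_f$ is a relation if $j\notin G$, and $\one_g$ is a relation if $j\notin F$.

\begin{thm}\label{relthm}
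Fix an aperiodic support of depth $\tau$. For almost all real signals, and almost all complex signals, with this support:
\begin{enumerate}[(i)]
\item the roots of $A$ are distinct, and there is no non-zero relation of order $j<\tau$;
\item the relations of order $\tau$ are generated by $\one_f$ (if $\tau\notin G$) and $\one_g$ (if $\tau\notin F$).
\end{enumerate}
\end{thm}
\begin{proof}
Monodromy lets us permute the roots freely, and sending chosen roots to infinity then isolates the coefficients $b_T$. Appendix \ref{appA} gives the argument.
\end{proof}

\section{Recovery Algorithms}\label{sec:alg}

TSPR finds the support of $\x$ from the support of $\A$. Once $s\gg\sqrt n$, almost every lag is non-zero, and most lags mix many products. The algorithms below therefore use the values of $\A$ as well. Our main theorem concerns Algorithm \ref{latalg}.

\begin{thm}\label{main}
Fix an integer $j\ge1$. With probability at least $1-(s/n)^{2j}-o(1)$, Algorithm \ref{latalg} with $B=n^2$ stops after $n^{O(j)}$ bit operations and returns a signal within $2^{-n^2}$ of one equivalent to $\x$, provided that
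\begin{enumerate}[(i)]
\item each index lies in the support independently with probability $s/n$;
\item $s\to\infty$ as $n\to\infty$;
\item the non-zero values are drawn independently from a fixed distribution on $\mathbb R$ or $\mathbb C$, with a bounded density and $E\log(1+|x_i|)<\infty$.
\end{enumerate}
The constant in $O(j)$ is absolute.
\end{thm}

For $s=o(n)$, take $j=1$. For $s\le p_0n$ with $p_0<1$, any $j$ with $p_0^{2j}<\delta$ gives success probability at least $1-\delta$ for large $n$. At $s=n$ there is no sparsity left to use.

\begin{proof}
We deduce this from Theorem \ref{latthm} below. Extend the Bernoulli sequence to all non-negative indices. Its gaps are independent and geometric. Since the geometric mass function is decreasing, a gap is divisible by $q$ with probability at most $1/q$. With probability $1-o(1)$, the first $r=\lfloor s/2\rfloor$ gaps lie inside the signal. They have a common divisor with probability at most $\sum_{q\ge2}q^{-r}=o(1)$. So with probability $1-o(1)$ no downsampling occurs.

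Condition on the first and last support points. With probability $1-o(1)$ they are at least $n/2$ apart. The sites between them are still occupied independently with probability $s/n$. Hence the support is aperiodic of depth at most $j$, except with probability $(s/n)^{2j}+o(1)$.

By Markov's inequality, all values have modulus at most $2^{n^2}$ with probability $1-O(1/n)$. Their joint density is at most $e^{O(n)}$. So the exceptional set of Theorem \ref{latthm} has probability at most $e^{O(n)}2^{-n^2}$.
\end{proof}

\subsection{Recovery by Lattice Reduction}

The algorithm searches for the relation given by Theorem \ref{relthm}. Leaving out one root eliminates one of $\one_f$ and $\one_g$, so any relation that remains singles out one factor. We work in the bit model: each $a_i$ can be read to any accuracy, at unit cost per bit. The algorithm is told whether the signal is real or complex, and nothing about its support. Below, $C_1$ is the absolute constant of Lemma \ref{seplem}, and $e_T$ denotes a standard basis vector.

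\begin{algorithm}[H]
\caption{Lattice Recovery}\label{latalg}
\textbf{Input:} Autocorrelation $\A$, integer accuracy parameter $B\ge1$\\
\textbf{Output:} An estimate of $\x$

For $j=1,2,\dots,\lfloor n/2\rfloor$:
\begin{enumerate}[1.]
\item Set $N=(2n)^j$, $H=2^{N+1}N$, $\zeta=2^{-(NB)^{C_1}}$ and $\Lambda=2(N+1)H/\zeta$.
\item Find $q$ and $d$ from the lags with $|a_i|>\zeta/2$. Form $A$, approximate its roots, and choose a root $\rho_0$.
\item For each admissible $j$-set $T$, compute a Gaussian integer $\omega_T$ with $|\omega_T-\Lambda\rho^T|\le1$.
\item For each $\rho\in\{\rho_0,1/\rho_0^\star\}$, run LLL on the vectors $(e_T,\mathrm{Re}\,\omega_T,\mathrm{Im}\,\omega_T)$ with $\rho\notin T$.
\item If either run gives a non-zero vector $(b,\cdot,\cdot)$ of norm at most $H$, form the monic polynomial with root set $\bigcup_{b_T\ne0}T$. Scale its coefficient vector to norm $\sqrt{a_0}$, upsample by $q$, and return it.
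\end{enumerate}
\end{algorithm}

\begin{thm}\label{latthm}
Fix an aperiodic support of depth $\tau$, and let $y\in\mathbb R^m$ list the real coordinates of the values on it. For all $y\in[-2^B,2^B]^m$ outside a set of Lebesgue measure at most $2^{-B}$, Algorithm \ref{latalg} stops after $(n^\tau B)^{O(1)}$ bit operations and returns a signal within $2^{-B}$ of one equivalent to $\x$.
\end{thm}
\begin{proof}
The main point is that an integer vector of moderate size which is not a relation is, quantitatively, far from being one. This is proved in Appendix \ref{appB}.
\end{proof}

\subsection{Recovery by Peeling}

From now on we do not downsample. For a polynomial $h$ and a real number $R$, let $h_{\le R}$ (respectively $h_{<R}$) be its part of degree at most (respectively less than) $R$. Norms and inner products are those of coefficient vectors in $\ell_2$.

Suppose that $f_{<j}$ and $g_{<j}$ are known. Although $A$ may be dense near degree $j$, the residual $A-f_{<j}g_{<j}$ is sparse just above degree $j$. It contains the product $f_jg_\beta$ at degree $j+\beta$ for each small $\beta\in G$. Most of these products collide with nothing else, so a vote determines $f_j$.

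\begin{algorithm}[H]
\caption{Peeling}\label{peelalg}
\textbf{Input:} Autocorrelation $\A$, window $w=\lceil (n/s)\log s\rceil$\\
\textbf{Output:} A signal equivalent to $\x$
\begin{enumerate}[1.]
\item \emph{Seed Step.} Let $d$ be the largest non-zero lag, and let $u$ be the least positive index with $c_u\ne0$. Start from $\hat F=\hat G=\{0\}$. For $j=1,\dots,w$: if $c_j\ne0$ and $j\notin\hat F+\hat G$, add $j$ to $\hat G$ when $c_{j+u}\ne0$, and to $\hat F$ otherwise.
\item Put $\phi=\sum_{j\in\hat F}(c_j/c_0)z^j$ and $\psi=\sum_{j\in\hat G}(c_j/c_0)z^j$.
\item \emph{Voting Step.} For $w<j\le2d/3$ in increasing order, let $r=A/c_0-\phi_{<j}\psi_{<j}$. Let $\phi_j$ be the majority value of $r_{j+\beta}/\psi_\beta$ over $\beta\in\hat G\setminus\{0\}$. Let $\psi_j$ be the majority value of $r_{j+\alpha}/\phi_\alpha$ over $\alpha\in\hat F\setminus\{0\}$.
\item Choose $i_0\in[d/3,2d/3]$ with $\phi_{i_0}\neq0$. Set $\hat x_i=\phi_i/\phi_{i_0}$ for $i\le i_0$, and $\hat x_i=(\psi_{d-i}/\psi_{d-i_0})^\star$ for $i_0<i\le d$. Scale $\hat\x$ to norm $\sqrt{a_0}$.
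\end{enumerate}
\end{algorithm}

\begin{thm}\label{peelthm}
With probability $1-o(1)$ over the support, Algorithm \ref{peelalg} recovers every signal having that support, in $O(s^2+n\log s)$ arithmetic operations and one square root, provided that
\begin{enumerate}[(i)]
\item each index lies in the support independently with probability $s/n$;
\item $s\to\infty$ and $s=o(n/\log^3n)$.
\end{enumerate}
\end{thm}
\begin{proof}
The two steps are analyzed in Appendix \ref{appC}.
\end{proof}

\section{Stability}

Suppose now that we observe $\tilde\A=\A+\boldsymbol\xi$, and let $\tilde A=\sum\tilde c_tz^t$ be formed from $\tilde\A$ as $A$ was from $\A$. Peeling subtracts products of earlier estimates, so its errors can compound. To prevent this, we enlarge the known range geometrically and re-estimate all known values at each scale.

Given a scale $L$, supports $\hat F,\hat G$ and estimates $\phi,\psi$, put $\ell=L/\log^2n$. The operation $\mathrm{Refit}(R)$ minimizes
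\begin{equation}\label{refit}
\big\|(\tilde A-\phi'\psi-\phi\psi'+\phi\psi)_{\le R}\big\|^2+|\langle\phi'-\phi,\phi_{\le\ell}\rangle|^2+n^{-30}\|(\phi',\psi')\|^2
\end{equation}
over $\phi'$ supported in $\hat F\cap[0,R]$ and $\psi'$ supported in $\hat G\cap[0,R]$. It then replaces $(\phi,\psi)$ by $(\phi',\psi')_{\le R-L/4}$.

This is a Gauss--Newton step, and hence a linear least-squares problem. The second term fixes the scaling freedom $(f,g)\mapsto(\lambda f,g/\lambda)$. The top coefficients are discarded because too few equations involve them.

\begin{algorithm}[H]
\caption{Multiscale Recovery from Noisy Data}\label{noisealg}
\textbf{Input:} Noisy autocorrelation $\tilde\A$, parameters $s$, $M$, $K$\\
\textbf{Output:} A support $\hat F$ and an estimate $\hat\x$
\begin{enumerate}[1.]
\item Run the Seed Step with $w=\lceil Kn/s\rceil$, treating data of modulus at most $1/2$ as zero. Put $\phi=\sum_{j\in\hat F}(\tilde c_j/\tilde c_0)z^j$, $\psi=\sum_{j\in\hat G}\tilde c_jz^j$ and $L=w$.
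\item While $L<d$:
\begin{enumerate}[(a)]
\item For $L<j\le\min(2L,d)$, add $j$ to $\hat F$ if $\big|\sum_{i\le L,\ i+j\ne d}\psi_i^\star\tilde c_{i+j}\big|>\|\psi\|^2/(4M)$. Add $j$ to $\hat G$ if the same holds with $\phi$ in place of $\psi$.
\item Apply $\mathrm{Refit}(2L)$ and then $\mathrm{Refit}(7L/4)$. Replace $L$ by $3L/2$.
\end{enumerate}
\item Return $\hat F$ and $\hat\x=\sqrt{|\tilde a_0|}\,\phi/\|\phi\|$.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{noisethm}
Let $K=(\log n)^{C_0}$, where $C_0$ is a sufficiently large absolute constant, and fix $M\ge1$. Suppose that
\begin{enumerate}[(i)]
\item each index lies in the support independently with probability $s/n$;
\item $K^4\le s\le n/K^4$;
\item the non-zero values are drawn independently from a distribution on $\{1\le|x|\le M\}$ that is invariant under $x\mapsto-x$.
\end{enumerate}
Then, with probability $1-o(1)$, the following holds for every $\eta\in[n^{-10},K^{-4}]$ and every $\boldsymbol\xi$ with $\|\boldsymbol\xi\|\le\eta$. There is a signal $\x'$ equivalent to $\x$ such that Algorithm \ref{noisealg} returns the support of $\x'$, and
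\[
\|\hat\x-\x'\|\le K^3\eta/\sqrt s .
\]
The algorithm solves $O(\log n)$ least-squares problems, each with $O(s)$ unknowns.
\end{thm}
\begin{proof}
The proof is an induction on the scale $L$, carried out in Appendix \ref{appD}.
\end{proof}

{\em Remark:} The noise may depend on $\x$. The noisy guarantee of \cite{joh} uses different hypotheses on the noise and the values, so it is not a special case of this theorem.

\section{Conclusions}

Sparse phase retrieval with a random support is solvable in polynomial time at every fixed density below one. Up to logarithmic factors, the same range is reached for arbitrary values, and it is reached stably for symmetric values of comparable magnitude. These results are theoretical, and we report no simulations. We do not know whether stable recovery is possible in polynomial time at linear sparsity, or whether the exponent in Theorem \ref{latthm} can be made independent of the depth.

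\appendices

\section{Proof of Theorem \ref{relthm}}\label{appA}

Let $y\in\mathbb R^m$ list the real coordinates of the values, so that $m=|F|$ or $m=2|F|$. The coefficients of $f$ and $g$ are linear forms in $y$ over the Gaussian integers, and we use these forms to define $f$, $g$ and $A$ for all $y\in\mathbb C^m$. In the real case, $f$ is then an arbitrary complex polynomial supported in $F$, and $g(z)=z^df(1/z)$. In the complex case, $(f,g)$ is an arbitrary pair supported in $(F,G)$.

Let $\Delta(y)=c_0c_{2d}\,\mathrm{disc}(A)$ and $\Omega=\{y\in\mathbb C^m:\Delta\ne0\}$. The example $f=z^d-2$, $g=1-2z^d$ shows that $\Delta\not\equiv0$. A \emph{labeling} lists the roots of $f$ as $\rho_1,\dots,\rho_d$ and those of $g$ as $\rho_{d+1},\dots,\rho_{2d}$, with $\rho_{d+i}=1/\rho_i$ in the real case. The points of $\Omega$ with their labelings form a finite cover $\tilde\Omega$ of $\Omega$. We regard admissible sets as sets of labels, so that each $\rho^T$ is holomorphic on $\tilde\Omega$.

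\begin{lem}\label{connlem}
$\tilde\Omega$ is connected.
\end{lem}
\begin{proof}
The general hyperplane section of an irreducible non-degenerate complex projective curve of degree $d$ has monodromy group $S_d$ \cite[Ch.~III, \S1]{acgh}. Apply this to the curve $z\mapsto[z^i]_{i\in F}$. The parametrization is injective on $\mathbb C\setminus\{0\}$, because $0\in F$ and $\gcd F=1$. So a general hyperplane section is the set of $d$ roots of $f$. The same holds for $G$. The monodromy group is therefore $S_d$ in the real case and $S_d\times S_d$ in the complex case, and it is transitive on labelings. Removing a proper algebraic subset of the base does not change it.
\end{proof}

Call a complex vector $b$ an \emph{identity} if $h_b=\sum_Tb_T\rho^T$ vanishes on $\tilde\Omega$.

\begin{lem}\label{idlem}
For $j\le\tau$, the identities of order $j$ are spanned by $\one_f$ (if $j\notin G$) and $\one_g$ (if $j\notin F$).
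\end{lem}
\begin{proof}
By continuity of roots, an identity holds for every $y$ with $c_0c_{2d}\ne0$ and every labeling.

Suppose first that $T$ has $u\ge1$ labels of $f$ and $v\ge1$ labels of $g$. Then $u,v<\tau$, so $d-u$ and $v$ lie in $F$. Also $v<d-u$. Take
\[
f=tz^d+z^{d-u}+z^v+t,\qquad g=z^df(1/z),\qquad t\to0 .
\]
Exactly $u$ roots of $f$ and $v$ roots of $g$ tend to infinity, and the other roots of $A$ stay bounded. Choose a labeling in which $T$ is the set of diverging roots. In the real case, this is possible because $T$ is admissible. Then $\rho^{T'}/\rho^T\to0$ for every other $j$-set $T'$, and so $b_T=0$.

Hence $h_b=h'+h''$, where $h'$ involves only roots of $f$, and $h''$ only roots of $g$. Replacing $(f,g)$ by $(f(\lambda z),\lambda^dg(z/\lambda))$ gives $\lambda^{-j}h'+\lambda^jh''=0$ for all $\lambda\ne0$. So $h'$ and $h''$ both vanish.

Exchange two labels $\alpha,\beta\le d$ in $h'$, subtract, and divide by $\rho_\alpha-\rho_\beta$. This gives
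\[
\sum_U\big(b_{U\cup\{\alpha\}}-b_{U\cup\{\beta\}}\big)\rho^U=0,
\]
where $U$ runs over the $(j-1)$-subsets of $\{1,\dots,d\}\setminus\{\alpha,\beta\}$. Every coefficient of this sum vanishes. For $j=1$ this is immediate. For $j\ge2$, take $f=tz^d+z^{d-j+1}+1$, which is supported in $F$ and has exactly $j-1$ diverging roots, and give these roots the labels $U$.

Any two $j$-sets are joined by a chain of single exchanges. So $h'$ is a multiple of the $j$-th elementary symmetric function of the roots of $f$, which equals $\pm f_{d-j}/f_d$. This vanishes identically exactly when $j\notin G$. The argument for $h''$ is symmetric.
\end{proof}

If an integer vector $b$ is not an identity, then by Lemma \ref{connlem} no local branch of $h_b$ vanishes identically. The real zeros of each branch therefore have measure zero. Taking the union over the countably many $b$, together with the real zeros of $\Delta$, proves Theorem \ref{relthm}.

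\section{Proof of Theorem \ref{latthm}}\label{appB}

We keep the notation of Appendix \ref{appA}. Fix $j\le\tau$, and let $N$ and $H$ be as in Algorithm \ref{latalg}. There are at most $N$ admissible sets, and $m,2d\le N$. We write $\poly$ for any positive quantity bounded by an absolute power of $NB$.

Lemma \ref{sublem} is a standard sublevel estimate. Lemma \ref{seplem} uses it twice to make Theorem \ref{relthm} quantitative.

\begin{lem}\label{sublem}
Let $P$ be a complex polynomial in $m$ variables, of degree at most $D$ with $D\geq 1$, having a coefficient of modulus at least $1$. For $R\ge1$ and $\theta>0$, the set where $|P|\le\theta^{mD}$ occupies a fraction at most $2mD\theta$ of $[-R,R]^m$.
\end{lem}
\begin{proof}
Let $m=1$, and let the set have measure $\kappa>0$. It contains $D+1$ points at mutual distance at least $\kappa/D$. Lagrange interpolation at these points gives $1\le(D+1)\theta^D(1+R)^D(D/\kappa)^D$. Hence $\kappa\le4RD\theta$.

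For $m>1$, write $P=\sum_tP_t(y_1,\dots,y_{m-1})y_m^t$, and choose $P_t$ with a coefficient of modulus at least $1$. By induction, $|P_t|>\theta^{(m-1)D}$ outside a fraction $2(m-1)D\theta$. Wherever this holds, apply the case $m=1$ to $P/P_t$ as a polynomial in $y_m$.
\end{proof}

\begin{lem}[Separation]\label{seplem}
There is an absolute integer $C_1$ such that, with $\zeta=2^{-(NB)^{C_1}}$, the following hold for all $y\in Q=[-2^B,2^B]^m$ outside a set of measure $2^{-B}/n$:
\begin{enumerate}[(i)]
\item $|\Delta|\ge\zeta$, and $|a_i|\ge\zeta$ whenever $i$ is a difference of two support points;
\item $|h_b|\ge\zeta$ for every integer vector $b$ with $\|b\|_\infty\le H$ that is not an identity.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: a Wronskian.} For each of $\one_f,\one_g$ that is an identity, delete one monomial $\rho^T$ occurring in it. Call the remaining monomials $\varphi=(\varphi_1,\dots,\varphi_r)$. By Lemma \ref{idlem}, they are linearly independent over $\mathbb C$ and form a basis of the integer span of all the $\rho^T$. Each $h_b$ in (ii) is a non-zero integer combination of them, with coefficients bounded by $2H$.

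Let $E_t$ be the span of the vectors $\partial^\beta\varphi$ with $|\beta|\le t$, over the field of meromorphic functions on $\tilde\Omega$. Derivatives are taken in $y$. If $E_t=E_{t+1}$, then $E_t$ is closed under differentiation. Hence $E_{r-1}$ contains every derivative of $\varphi$. By linear independence and Taylor's theorem, these derivatives span $\mathbb C^r$ at each point, so $\dim E_{r-1}=r$. Thus there are multi-indices with $|\beta_k|<N$ and
\[
W=\det(\partial^{\beta_k}\varphi_l)_{k,l\le r}\not\equiv0 .
\]
A relabeling permutes the $\rho^T$, so it acts on $\varphi$ by a matrix in $GL_r(\mathbb Z)$. It follows that $W^2$ does not depend on the labeling.

\emph{Step 2: clearing denominators.} Put $D=\prod_lA'(\rho_l)$, which is also independent of the labeling. We have $\partial_i\rho_l=-(\partial_iA)(\rho_l)/A'(\rho_l)$. So the derivation $D\partial_i$ preserves polynomials in $(y,\rho)$ with Gaussian integer coefficients, and raises their degree by at most $\poly$. For such a polynomial $P$,
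\[
\partial_i\big(P/D^{2t}\big)=\big(D\cdot D\partial_iP-2tP\cdot D\partial_iD\big)/D^{2t+2}.
\]
By induction, $D^{2N^2}W=P_0(y,\rho)$ for such a polynomial $P_0$ of degree $\poly$.

Sum $P_0^2$ over all labelings. In the complex case, the sum is symmetric in the roots of $f$ and, separately, in those of $g$. In the real case, it is a symmetric Laurent polynomial in the roots of $f$. Note that $c_0c_{2d}=f_0g_0f_dg_d$. By the fundamental theorem on symmetric polynomials, there is an integer $E\le\poly$ such that
\begin{equation}\label{theta}
\Theta=\gamma\,(c_0c_{2d})^ED^{4N^2}W^2
\end{equation}
is a non-zero polynomial in $y$ of degree $\poly$, with Gaussian integer coefficients. Here $\gamma\le(d!)^2$ is the number of labelings.

\emph{Step 3: good points.} Apply Lemma \ref{sublem} to $\Delta$, to $\Theta$, and to the $a_i$ in (i). Each is a non-zero polynomial with Gaussian integer coefficients. We obtain a set $Q'\subseteq Q$, whose complement in $Q$ has measure at most $2^{-B}/(2n)$, on which all of them have modulus at least $2^{-\poly}$. This gives (i).

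Let $y_0\in Q'$. The gradient of $\Delta$ is at most $2^{\poly}$ near $Q$. So $|\Delta|\ge2^{-\poly}$ on a complex polydisc of radius $2^{-\poly}$ about $y_0$. Each of the three factors of $\Delta$ is at most $2^{\poly}$ there, and hence each is at least $2^{-\poly}$. On this polydisc the roots are therefore holomorphic and bounded by $2^{\poly}$, and so are $D$ and $\varphi$. By \eqref{theta}, $|W(y_0)|\ge2^{-\poly}$.

Cauchy's estimates bound the entries of the matrix defining $W(y_0)$ by $2^{\poly}$. Cramer's rule then bounds its inverse by $2^{\poly}$. Consequently there is a number $\Gamma=2^{\poly}$, independent of $y_0$, such that for every $b$ in (ii):
\begin{enumerate}[(a)]
\item the Taylor polynomial of $h_b$ at $y_0$ of degree $N-1$ has a coefficient of modulus at least $1/\Gamma$;
\item for $\sigma\le1/\Gamma$, the Taylor remainder is at most $\Gamma\sigma^N$ on $y_0+[-\sigma,\sigma]^m$.
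\end{enumerate}
Part (b) is another application of Cauchy's estimates.

\emph{Step 4: small boxes.} For $\theta\in(0,1)$, let $\sigma=\theta^{mN}/(\Gamma(\Gamma+1))$. Let $P(u)$ be the Taylor polynomial in (a), evaluated at $y_0+\sigma u$ and multiplied by $\Gamma\sigma^{1-N}$. It has a coefficient of modulus at least $1$. For $u\in[-1,1]^m$, the inequality $|h_b(y_0+\sigma u)|\le\sigma^N$ implies $|P(u)|\le\theta^{mN}$. By Lemma \ref{sublem}, it holds on a subset of $y_0+[-\sigma,\sigma]^m$ of measure at most $(2\sigma)^m\,2mN\theta$.

Cover $Q$ by at most $(2^{B+2}/\sigma)^m$ cubes of side $\sigma$, and choose a point $y_0\in Q'$ in each cube that meets $Q'$. Summing over these cubes and over $b$, the points of $Q'$ at which some $|h_b|\le\sigma^N$ have measure at most
\[
(2H+1)^N\,2^{(B+3)m}\,2mN\theta .
\]
This is at most $2^{-B}/(2n)$ for some $\theta=2^{-\poly}$. Then $\sigma^N\ge2^{-\poly}$, which gives (ii).
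\end{proof}

We now analyze Algorithm \ref{latalg}, using two standard facts.
\begin{itemize}
\item Given a basis of an integer lattice of rank at most $N$, LLL finds in polynomial time a non-zero lattice vector at most $2^{N/2}$ times as long as the shortest one \cite{lll}.
\item If a polynomial of degree $D$ has coefficients of modulus at most $2^t$, and a leading coefficient of modulus at least $2^{-t}$, then its roots can be computed to within $2^{-t}$ in $(Dt)^{O(1)}$ bit operations \cite{pan}.
\end{itemize}

Discard the exceptional sets of Lemma \ref{seplem} for $j=1,\dots,\tau$. Their total measure is at most $2^{-B}$. By (i), step 2 finds $q$ and $d$ correctly. The bound on $\Delta$ shows that the moduli and mutual distances of the roots lie between $2^{-\poly}$ and $2^{\poly}$. So $\poly$ bits of accuracy suffice to pair the roots, list the admissible sets and compute the $\omega_T$.

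Suppose that step 5 accepts a vector at some stage $j\le\tau$. Then $b\ne0$, $\|b\|_\infty\le H$, and
\[
\Lambda|h_b|\le\Big|\sum_Tb_T\omega_T\Big|+NH\le(N+1)H .
\]
Hence $|h_b|<\zeta$, and $b$ is an identity by (ii). It vanishes on all sets containing the omitted root. By Lemma \ref{idlem}, it is therefore a non-zero multiple of just one of $\one_f$ and $\one_g$. So the root set in step 5 is that of $f$ or that of $g$. With $\poly$ bits of accuracy, the output is within $2^{-B}$ of a signal equivalent to $\x$.

It remains to show that the algorithm stops by stage $\tau$. At that stage one of $\one_f,\one_g$ is an identity, say $\one_f$. One of $\rho_0,1/\rho_0^\star$ is a root of $g$. The lattice omitting that root contains the vector with $b=\one_f$, whose norm is at most $\sqrt{N+N^2}\le2N$. So LLL finds a vector of norm at most $2^{N/2}\,2N\le H$. Each stage costs $\poly$ bit operations, and $N\le(2n)^\tau$. This proves the theorem.

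\section{Proof of Theorem \ref{peelthm}}\label{appC}

In this appendix and the next, $p=s/n$, and we condition on the two extreme support points. We may assume that $d\ge n/2$. The \emph{sites} $0$ and $d$ are occupied, and the sites $1,\dots,d-1$ are occupied independently with probability $p$. An index $\alpha\in F$ corresponds to the site $\alpha$, and an index $\beta\in G$ to the site $d-\beta$.

A set is \emph{Sidon} if $u_1+u_2=u_3+u_4$ within it implies $\{u_1,u_2\}=\{u_3,u_4\}$. Equivalently, its positive differences are distinct.

\begin{lem}[Seed Step]\label{seedlem}
Let $\kappa=pw$. Suppose that $\kappa\to\infty$, $\kappa^3p\to0$ and $w=o(n)$. With probability $1-o(1)$:
\begin{enumerate}[(i)]
\item $F\cap G\cap[1,2w]=\emptyset$, and $(F\cup G)\cap[0,2w]$ is Sidon;
\item $|F\cap[1,w]|$ and $|G\cap[1,w]|$ lie between $\kappa/2$ and $2\kappa$.
\end{enumerate}
On this event, each $c_t$ with $t\le2w$ contains at most one non-zero product $f_\alpha g_\beta$. Moreover, the Seed Step returns $F\cap[0,w]$ and $G\cap[0,w]$, possibly after exchanging $f$ and $g$.
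\end{lem}
\begin{proof}
Since $4w<d$, the two windows use disjoint sites. The expected size of $F\cap G\cap[1,2w]$ is $2\kappa p$. A violation of the Sidon property involves $r\le4$ distinct positive integers, one of which is determined by the others. So the expected number of violations is $O(\sum_{r\le4}w^{r-1}p^r)=O(\kappa^3p)$. This proves (i), and Chebyshev's inequality gives (ii).

By (i), each $t\le2w$ has at most one representation $\alpha+\beta$ with $\alpha\in F$ and $\beta\in G$. Thus $c_t\ne0$ exactly when $t\in F+G$. An index $j\in[1,w]$ lies in $F\cup G$ exactly when it lies in $F+G$ and is not such a sum with $\alpha,\beta<j$.

The index $u$ is the least positive element of $F\cup G$, and we may assume that $u\in F$. If $j\in G$, then $j+u\in F+G$. If $j\in F$ and $j+u=\alpha+\beta$, then $\beta\in\{j,u\}$ by the Sidon property, which contradicts (i). So every $j$ is assigned correctly.
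\end{proof}

The window of Algorithm \ref{peelalg} has $\log s\le\kappa\le\log s+1$, so Lemma \ref{seedlem} applies. Step 2 gives $\phi=f_{\le w}/f_0$ and $\psi=g_{\le w}/g_0$.

Let $U=(F\cup G)\cap[0,w]$. Call $\beta\in U\setminus\{0\}$ \emph{spoiled at $j$} if $j+\beta-v\in F\cup G$ for some $v\in U$ with $v<\beta$.

\begin{lem}[Voting Step]\label{votelem}
With probability $1-o(1)$, fewer than $\kappa/4$ elements are spoiled at each $j\in(w,2d/3]$.
\end{lem}
\begin{proof}
Condition on the sites within $w$ of either end. We may assume that $U$ is Sidon and $|U|\le4\kappa+1$. The numbers $j+\beta-v$ are then distinct, and there are at most $10\kappa^2$ of them. Their membership in $F\cup G$ is decided by at most $20\kappa^2$ sites. These sites lie in $(w,d-w)$, so the conditioning does not affect them. Each occupied site spoils at most two elements, one through $F$ and one through $G$.

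A failure at $j$ therefore needs at least $\kappa/8$ of these sites to be occupied. By Chernoff's bound and $\kappa^2p\to0$, this has probability at most
\[
(160e\kappa p)^{\kappa/8}\le p^{\kappa/16}\le\exp\big(-\tfrac1{16}\log s\,\log(n/s)\big).
\]
Both $\log s$ and $\log(n/s)$ tend to infinity, and their sum is $\log n$. So the bound is $n^{-\omega(1)}$, and we may sum it over $j$.
\end{proof}

Assume that $\phi_{<j}$ and $\psi_{<j}$ are correct, and let $\beta\in G\cap[1,w]$. Then $c_0r_{j+\beta}$ is the sum of the products $f_{\alpha'}g_{\beta'}$ with $\alpha'+\beta'=j+\beta$ and $\max(\alpha',\beta')\ge j$. In each non-zero product, the smaller index lies in $U$ and is at most $\beta$. If $\beta$ is not spoiled, the smaller index must equal $\beta$. Since $\beta\notin F$, we get $c_0r_{j+\beta}=f_jg_\beta$, that is, $r_{j+\beta}/\psi_\beta=f_j/f_0$.

By the two lemmas, this holds for a strict majority of the $\beta$. The same argument applies to $\psi_j$, so every vote is correct. With probability $1-o(1)$ the middle third of the signal contains a support point, and step 4 then returns a unimodular multiple of $f$. All the events used depend only on the support.

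The support has $O(s)$ points with probability $1-o(1)$. Each new non-zero coefficient changes $O(s)$ entries of $r$, and each majority can be found with $O(\kappa)$ comparisons. This gives the operation count.

\section{Proof of Theorem \ref{noisethm}}\label{appD}

The scales used by the algorithm are the $O(\log n)$ numbers $L=w(3/2)^i<d$. For each of them, put
\[
\nu=pL\ge K,\qquad \mu=p\nu+1\le2\nu/K,\qquad \ell=L/\log^2n .
\]
We write $X\lesssim Y$ if $X\le(\log n)^CY$ for large $n$, where $C$ is an absolute constant \emph{independent of $C_0$}. The threshold for $n$, and the constants in $O(\cdot)$, may depend on $M$. We choose $C_0$ last, so that any fixed positive power of $K$ appearing below dominates these logarithmic factors. An event is \emph{overwhelming} if its probability is $1-n^{-\omega(1)}$, uniformly in the parameters involved. We may intersect polynomially many such events.

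Lemmas \ref{sizelem} and \ref{condlem} are statements about $\x$ alone. The rest of the proof is deterministic, which is why the noise may be adversarial. We use two concentration inequalities.

\emph{Chernoff's inequality} \cite[Theorem 1.1]{tropp}. Let $X_k$ be independent positive semidefinite $D\times D$ matrices with $\|X_k\|\le b$, and let $t\ge t_0\ge\|\sum EX_k\|$. Then $\Pr\{\|\sum X_k\|\ge t\}\le D(et_0/t)^{t/b}$. For $D=O(n)$, it follows that $\|\sum X_k\|\lesssim t_0+b$ overwhelmingly.

The scalar case gives a \emph{pair count}. If a family of $O(L)$ pairs of distinct sites uses each site at most twice, then overwhelmingly $\lesssim\mu$ of the pairs are fully occupied. To see this, discard the pairs containing $0$ or $d$, and split the rest into three matchings.

\emph{Hypercontractivity} \cite[Theorem 9.21]{od}. A polynomial $P$ of degree at most $3$ in independent uniform signs satisfies $\|P\|_{L^r}\le(r-1)^{3/2}\|P\|_{L^2}$ for $r\ge2$. Taking $r=\log^2n$ gives $|P|\lesssim\|P\|_{L^2}$ overwhelmingly. We apply this to the signs of the values, after conditioning on the support and on the values up to sign.

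\begin{lem}\label{sizelem}
Overwhelmingly, the following hold at every scale, and also with $f$ and $g$ exchanged:
\begin{enumerate}[(i)]
\item $|F\cap[0,2L]|\lesssim\nu\lesssim|F\cap[0,\ell]|$, and $\max_{|z|=1}|f_{\le R}(z)|\lesssim\sqrt\nu$ for all $R\le2L$;
\item $|c_t|\lesssim\sqrt\mu$ for $t\le3L$, $t\ne d$;
\item $\big|\sum_{i\le L,\ i+j\ne d}g_i^\star c_{i+j}-f_j\|g_{\le L}\|^2\big|\lesssim\sqrt{\nu\mu}$ for $j\le2L$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The counts follow from the scalar Chernoff bounds, since $p\ell\ge K/\log^2n\ge\log^2n$. Hypercontractivity bounds $f_{\le R}$ at $n^3$ equally spaced points of the circle. Its derivative is $O(n^2)$, so the bound extends to the whole circle.

(ii) For $t\ne d$, the products in $c_t$ involve distinct pairs of distinct sites. By the pair count, $\lesssim\mu$ of them are non-zero. Now apply hypercontractivity.

(iii) Expand the sum into terms $g_i^\star f_\alpha g_\beta$ with $\alpha+\beta=i+j\ne d$. Those with $\alpha=j$ add up to $f_j\|g_{\le L}\|^2+O(1)$. Of the others, $\lesssim\nu\mu$ are non-zero, by (i) and the pair count. Their sites $d-i$, $\alpha$, $d-\beta$ are distinct unless $\alpha=d-i$. In that case the sign of the term is that of the site $d-\beta$, and $\beta$ determines $\alpha$ and $i$. So each sign monomial arises from at most six terms. The $L^2$ norm is therefore $\lesssim\sqrt{\nu\mu}$, and hypercontractivity applies.
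\end{proof}

The next lemma says that the linearized problem is well conditioned, apart from the scaling freedom and the top coefficients.

\begin{lem}[Conditioning]\label{condlem}
Overwhelmingly, the following holds at every scale. Let $L'\in\{L,7L/4\}$, $f^\circ=f_{\le L'}$ and $g^\circ=g_{\le L'}$. For all $R\in[2\ell,2L]$, and all polynomials $u,v$ supported in $F,G$ respectively,
\begin{equation}\label{cond}
\|(u,v)_{\le R-\ell}\|\lesssim\frac{\|(ug^\circ+f^\circ v)_{\le R}\|+|\langle u,f_{\le\ell}\rangle|}{\sqrt\nu}+\frac{\|(u,v)_{\le R}\|}{K}.
\end{equation}
\end{lem}
\begin{proof}
We may assume that $u$ and $v$ have degree at most $R$. Let $h=(ug^\circ+f^\circ v)_{\le R}$. For $j\in F$ with $j\le R-\ell$, put
\[
\Phi_j=\sum_{i\le\ell,\ i+j\ne d}g_i^\star h_{i+j}
=\sum_{i\le\ell,\ \alpha+\beta=i+j\ne d}g_i^\star\,(u_\alpha g^\circ_\beta+f^\circ_\alpha v_\beta).
\]
By Parseval's identity and Lemma \ref{sizelem}(i), $\|\Phi\|\lesssim\sqrt\nu\,\|h\|$. Separating the terms with $\alpha=j$ gives
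\begin{equation}\label{split}
\Phi_j=u_j\|g_{\le\ell}\|^2+f^\circ_j\langle v,g_{\le\ell}\rangle+(Xu+Yv)_j+\varrho_j .
\end{equation}
The vector $\varrho$ accounts for the omitted index $i=d-j$, and $\|\varrho\|=O(\|(u,v)\|)$. The matrices $X$ and $Y$ are sums over the quadruples $(j,i,\alpha,\beta)\in F\times G\times F\times G$ with
\[
i\le\ell,\qquad j,\alpha,\beta\le2L,\qquad \alpha+\beta=i+j\ne d,\qquad\alpha\ne j .
\]
Each quadruple adds $g_i^\star g^\circ_\beta$ to $X_{j\alpha}$ and $g_i^\star f^\circ_\alpha$ to $Y_{j\beta}$. We claim that, overwhelmingly,
\begin{equation}\label{opnorm}
\|X\|+\|Y\|\lesssim\sqrt p\,\nu+\mu\lesssim\nu/K .
\end{equation}
The sites of a quadruple are $j$, $d-i$, $\alpha$ and $d-\beta$. There are two cases.

{\bf Case I}: \emph{two sites coincide.} The constraints allow only $j=d-\beta$ or $\alpha=d-i$, and not both. The three sites then form an arithmetic progression, and $n\le2d\le8L$. By the pair count, each site lies in $\lesssim\mu$ occupied three-term progressions. Each progression yields $O(1)$ quadruples. So these quadruples contribute matrices whose absolute row and column sums are $\lesssim\mu$, and whose norms are therefore $\lesssim\mu$.

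{\bf Case II}: \emph{the four sites are distinct.} We use the standard decoupling by a random partition. Color the sites independently and uniformly with four colors. The contribution of this case is $4^4$ times the average, over colorings, of the sum over those quadruples whose sites have colors $1,2,3,4$ in order.

Fix a coloring. The conditions $\alpha\ne j$ and $i+j\ne d$ are now automatic. So the sum, for either $X$ or $Y$, has the form $PTP'$. Here $P$ and $P'$ are the coordinate projections given by the occupied sites of two of the colors. The matrix $T$ is Toeplitz, and is the correlation of $g_{\le\ell}$ with $g^\circ$ or $f^\circ$, restricted to the other two colors. The three matrices are independent.

The symbol of $T$ is a product of two trigonometric polynomials, each $\lesssim\sqrt\nu$ by the proof of Lemma \ref{sizelem}(i). Hence $\|T\|\lesssim\nu$. By the pair count, every entry of $T$ is $\lesssim\mu$. Condition on $T$. The scalar Chernoff inequality shows that every row of $TP'$ has squared norm $\lesssim p\nu^2+\mu^2$.

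Now condition on $P'$ as well, and apply the matrix Chernoff inequality to the outer products of the rows selected by $P$. This gives
\[
\|PTP'\|^2\lesssim p\|T\|^2+p\nu^2+\mu^2\lesssim p\nu^2+\mu^2 .
\]
In both applications, the sites $0$ and $d$ add at most two deterministic summands, which these bounds absorb.

The bound holds overwhelmingly for each coloring, and $\|PTP'\|\le n^{O(1)}$ always. So the excess of $\|PTP'\|$ over the bound, averaged over colorings, has expectation $n^{-\omega(1)}$. Markov's inequality and the triangle inequality give \eqref{opnorm}.

Since $\|g_{\le\ell}\|^2\gtrsim\nu$ and $\|f^\circ\|\lesssim\sqrt\nu$, \eqref{split} and \eqref{opnorm} yield
\[
\|u_{\le R-\ell}\|\lesssim\frac{\|h\|+|\langle v,g_{\le\ell}\rangle|}{\sqrt\nu}+\frac{\|(u,v)\|}{K}.
\]
Exchanging $f$ and $g$ bounds $\|v_{\le R-\ell}\|$ by the right side of \eqref{cond}. Finally, $|\langle v,g_{\le\ell}\rangle|\lesssim\sqrt\nu\,\|v_{\le R-\ell}\|$, because $R\ge2\ell$. Substituting this in the last display proves \eqref{cond}.
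\end{proof}

Assume from now on the conclusions of Lemmas \ref{seedlem}, \ref{sizelem} and \ref{condlem}. Lemma \ref{seedlem} applies because $pw\sim K$, $p\le K^{-4}$ and $s\ge K^4$.

Say that $(\phi,\psi)$ is \emph{$\eps$-accurate up to $R$, with factor $\lambda$}, if it is supported in $(F\cap[0,R],G\cap[0,R])$ and
\[
\|(\phi-\lambda f_{\le R},\ \psi-g_{\le R}/\lambda)\|\le\eps .
\]
We will always have $|\lambda x_0-1|\le1/2$, and hence $1/(2M)\le|\lambda|\le3/2$. For such $\lambda$, the last two lemmas hold for $(\lambda f,g/\lambda)$ as well.

\begin{lem}[Refit]\label{refitlem}
Let $(L',R)$ be $(L,2L)$ or $(7L/4,7L/4)$. Suppose that $\hat F,\hat G$ are correct on $[0,2L]$, and that $(\phi,\psi)$ is $\eps$-accurate up to $L'$ with $\eps\le1/K$. After $\mathrm{Refit}(R)$, it is $\eps'$-accurate up to $R-L/4$, where
\[
\eps'\lesssim\eta/\sqrt\nu+\eps\quad\text{if }R=2L,\qquad\qquad\eps'\lesssim\eta/\sqrt\nu+\eps^2\quad\text{if }R=L' .
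\]
The factor $\lambda$ is multiplied by $1+O(1/K)$.
\end{lem}
\begin{proof}
Absorb $\lambda$ into $f$ and $g$. Rescale once more, by $\lambda'=\|\phi_{\le\ell}\|^2/\langle f,\phi_{\le\ell}\rangle$, so that $\langle f-\phi,\phi_{\le\ell}\rangle=0$. We have $|\lambda'-1|\lesssim\eps/\sqrt\nu\le K^{-3/2}$. This proves the last claim, and shows that $\|(\phi-f^\circ,\psi-g^\circ)\|\lesssim\eps$ after the rescaling.

Evaluate \eqref{refit} at $(\phi',\psi')=(f,g)_{\le R}$. The second term vanishes, and the third is at most $\eta^2$. The polynomial in the first term is
\[
\big(\tilde A-A+(f-\phi)(g-\psi)\big)_{\le R}.
\]
We have $\|\tilde A-A\|\le\sqrt2\,\eta$. Write $f-\phi=(f^\circ-\phi)+(f-f^\circ)$, split $g-\psi$ in the same way, and bound the products as follows.
\begin{itemize}
\item The polynomial $f^\circ-\phi$ has $\lesssim\nu$ terms, so its $\ell_1$ norm is $\lesssim\sqrt\nu\,\eps$. Hence $\|(f^\circ-\phi)(g^\circ-\psi)\|\lesssim\sqrt\nu\,\eps^2$.
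\item The product $(f-f^\circ)(g-g^\circ)$ has no terms of degree at most $2L'$, and $R\le2L'$.
\item The two cross terms contribute nothing if $R=L'$. Otherwise they contribute $\lesssim\sqrt\nu\,\eps$, by Lemma \ref{sizelem}(i).
\end{itemize}
So the objective at this point is $\lesssim\mathcal E^2$, where $\mathcal E=\eta+\sqrt\nu\,\eps$ if $R=2L$, and $\mathcal E=\eta+\sqrt\nu\,\eps^2$ if $R=L'$.

The objective at the minimizer is no larger. By the triangle inequality, the difference $(u,v)$ of the two points satisfies
\begin{equation}\label{small}
\|(u\psi+\phi v)_{\le R}\|+|\langle u,\phi_{\le\ell}\rangle|+n^{-15}\|(u,v)\|\lesssim\mathcal E .
\end{equation}
Apply \eqref{cond} at a radius $R'\in[2\ell,R]$. Replacing $f^\circ$, $g^\circ$, $f_{\le\ell}$ by $\phi$, $\psi$, $\phi_{\le\ell}$ changes its first numerator by $\lesssim\sqrt\nu\,\eps\,\|(u,v)_{\le R'}\|$, by the same $\ell_1$ bound. Since $\eps\le1/K$ and $C_0$ is large,
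\[
\|(u,v)_{\le R'-\ell}\|\le(\log n)^C\,\mathcal E/\sqrt\nu+\tfrac12\|(u,v)_{\le R'}\| .
\]
Iterate this $J=\lfloor\frac14\log^2n\rfloor$ times, starting from $R'=R$. As $J\ell\le L/4$, \eqref{small} gives
\[
\|(u,v)_{\le R-L/4}\|\lesssim\mathcal E/\sqrt\nu+2^{-J}n^{15}\mathcal E\lesssim\mathcal E/\sqrt\nu .\qedhere
\]
\end{proof}

We prove by induction that, at the start of the round with scale $L$, the sets $\hat F,\hat G$ are correct on $[0,L]$ and contain no false index, and $(\phi,\psi)$ is $\eps_L$-accurate up to $L$, where
\[
\eps_L=K^2\eta/\sqrt{pL}\le K^{-2}.
\]

By Lemma \ref{seedlem}, every non-zero $c_t$ with $t\le2w$ has modulus at least $1$. So thresholding finds $d$, and the Seed Step is correct, possibly after a conjugate-flip. With $\lambda=1/x_0$, each of the $O(K)$ initial coefficients has error $O(\eta)$. The total error is $O(\sqrt K\eta)\le\eps_w$, which starts the induction.

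Consider the sum in step 2(a). Replacing $\tilde c$ by $c$ changes it by $\lesssim\sqrt\nu\,\eta$. Replacing $\psi$ by $g_{\le L}/\lambda$ then changes it by $\lesssim\eps_L\sqrt{\nu\mu}$, by Lemma \ref{sizelem}(i) and (ii). Also $\|\psi\|^2$ differs from $\|g_{\le L}/\lambda\|^2\gtrsim\nu$ by $\lesssim\eps_L\sqrt\nu$. Lemma \ref{sizelem}(iii) now gives
\[
\Big|\,\|\psi\|^{-2}\sum_{i\le L,\ i+j\ne d}\psi_i^\star\tilde c_{i+j}-\lambda f_j\Big|\lesssim\sqrt{\mu/\nu}\lesssim K^{-1/2}.
\]
Since $|\lambda f_j|$ is either $0$ or at least $1/(2M)$, the test for $F$ is correct. The test for $G$ is correct by the same argument.

By Lemma \ref{refitlem}, the first refit gives accuracy $\lesssim\eps_L$ up to $7L/4$, and this is at most $1/K$. The second gives accuracy
\[
\lesssim\eta/\sqrt\nu+\eps_L^2\le2\eps_L/K^2
\]
up to $3L/2$, and this is at most $\eps_{3L/2}$. Over all $O(\log n)$ refits, $\lambda x_0$ stays within $O(\log n/K)$ of $1$. The induction is complete.

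On termination $L\ge d\ge n/2$. So $\hat F=F$ and $\|\phi-\lambda f\|=O(K^2\eta/\sqrt s)$. With probability $1-o(1)$ we have $s/2\le|F|\le2s$, and then $\big|\sqrt{|\tilde a_0|}-\|f\|\big|\le\eta/\|f\|=O(\eta/\sqrt s)$. Therefore
\[
\big\|\hat\x-(\lambda/|\lambda|)f\big\|=O(K^2\eta/\sqrt s),
\]
which is at most $K^3\eta/\sqrt s$ for large $n$. This proves the theorem.

\end{document}
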